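\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\def\Re{\mathop{\rm Re}\nolimits}

\newtheorem{pro}{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{An elementary proof of the asymptotics of the perturbed Gross-Witten-Wadia partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gross-Witten-Wadia model with a logarithmic term in the potential has the partition function $\det(I_{i-j-\nu}(t))_{i,j=0}^{n-1}$. Chen, Xu and Zhao found its large-$n$ expansion in both phases, constant terms included, by Riemann-Hilbert analysis. We give a short elementary proof of their two theorems for all complex $\nu$. A first-order differential equation shows that a certain ratio of four determinants stays in the unit disc when $\Re\nu<1/2$. This bound turns the known discrete Painlev\'e recurrences into contractions, and the expansions follow. The case $\nu=0$ is proved along the way and is not needed as an input.
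\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the partition function
\begin{equation}\label{eq:Z}
Z_{n,\nu}(t)=\frac1{n!}\int_{C^n}\prod_{i<j}(s_i-s_j)(s_i^{-1}-s_j^{-1})\prod_{k=1}^n s_k^{\nu}\,e^{\frac t2(s_k+s_k^{-1})}\frac{ds_k}{2\pi i s_k},
\qquad t>0,\quad \nu\in\mathbb C .
\end{equation}
Here $C$ is a positively oriented Hankel loop around $(-\infty,0]$, and $s^\nu$ is the principal power. The value $\nu=0$ gives the unitary matrix model of Gross, Witten and Wadia \cite{GW,W}. General $\nu$ occurs in the $\tau$-function theory of Painlev\'e III$'$ \cite{FW02,FW03} and in work on irregular conformal blocks \cite{IOY}. By Andr\'eief's identity and Schl\"afli's integral for the modified Bessel function, $Z_{n,\nu}(t)$ equals the Toeplitz determinant
\begin{equation}\label{eq:D}
D_{n,\nu}(t)=\det\big(I_{i-j-\nu}(t)\big)_{i,j=0}^{n-1},\qquad
I_\mu(t)=\sum_{k=0}^\infty\frac{(t/2)^{2k+\mu}}{k!\,\Gamma(k+\mu+1)} .
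\end{equation}
From now on we use only \eqref{eq:D}.

Put $t=n\tau$ and let $n\to\infty$. For $\nu=0$, a third-order phase transition at $\tau=1$ was found in \cite{GW,W} and proved by Johansson \cite{J}. Corrections in $1/n$ were computed formally by Goldschmidt \cite{Go}, and the Riemann-Hilbert analysis is due to Baik, Deift and Johansson \cite{BDJ}. For complex $\nu$, Chen, Xu and Zhao treated the transition in \cite{CXZ1}, and the two phases $0<\tau<1$ and $\tau>1$ in \cite{CXZ}.

The proof in \cite{CXZ} is the only one known to us. It runs the Deift-Zhou method twice, with a parabolic cylinder parametrix in one phase and two Airy parametrices in the other. Correction terms are computed in each case and inserted into an identity for $\partial_\nu\log D_{n,\nu}$. This determines $D_{n,\nu}/D_{n,0}$, and the expansions of $D_{n,0}$ are then quoted from the literature.

Here we prove the theorems of \cite{CXZ} directly from the recurrences satisfied by ratios of the determinants. Several of the ingredients are known. The identities in Proposition \ref{pro:id} are, in other variables, those of Forrester and Witte \cite[Section 4]{FW02}, \cite[Section 3]{FW03}, and for $\nu=0$ the recurrence appears in \cite{PS}. We include a short derivation. Extracting asymptotics from such recurrences is an idea of Freud \cite{Fr}, developed by M\'at\'e and Nevai \cite{MN}; see \cite{DH,VA} for recent direct studies of discrete Painlev\'e II. Fixing a constant by integrating a differential identity from a point where the determinant is explicit is also a familiar device \cite{DIKZ}. The behavior of Bessel determinants of fixed size at $0$ and $\infty$ is studied in general in \cite{PP}.

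The recurrences are unstable, so they cannot be used without an a priori bound. Such a bound normally comes from positivity of the weight, which is lost in \eqref{eq:Z}. Our substitute is Proposition \ref{pro:bound}, an explicit inequality valid for all $n$, all $t>0$ and $\Re\nu<1/2$. Its proof extends to determinants, and to complex order, the Riccati-equation method for bounding ratios of Bessel functions; see \cite{RS}. The other values of $\nu$ are reached by shifts $\nu\mapsto\nu+1$.

\subsection{Statement of results}

Let $G$ be the Barnes $G$-function and $\zeta$ the Riemann zeta-function. A formula for $\log D_{n,\nu}$ is read modulo $2\pi i$, and it includes the assertion that $D_{n,\nu}\ne0$ for large $n$.

\begin{thm}[{\cite[Theorem 1.1]{CXZ}}]\label{thm1}
For $0<\tau<1$ and $\nu\in\mathbb C\setminus\{1,2,3,\dots\}$, as $n\to\infty$,
\begin{equation}\label{eq:thm1}
\begin{aligned}
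\log D_{n,\nu}(n\tau)={}&\frac{n^2\tau^2}{4}+n\nu\Big(\log\frac{1+\sqrt{1-\tau^2}}{\tau}-\sqrt{1-\tau^2}\Big)-\frac{\nu^2}{2}\log n\\
&+\frac\nu2\log2\pi-\frac{\nu^2}{4}\log(1-\tau^2)+\log G(1-\nu)+O(1/n).
\end{aligned}
\end{equation}
For each $\rho\in(0,1)$, the error is uniform for $0<\tau\le\rho$ and for $\nu$ in compact subsets of $\mathbb C\setminus\{1,2,3,\dots\}$. The values $\nu=1,2,3,\dots$ are covered by the identity $D_{n,\nu}=D_{n,-\nu}$, which holds for integer $\nu$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{CXZ}}]\label{thm2}
For $\tau>1$ and $\nu\in\mathbb C$, as $n\to\infty$,
\begin{equation}\label{eq:thm2}
\begin{aligned}
\log D_{n,\nu}(n\tau)={}&n^2\Big(\tau-\frac34-\frac12\log\tau\Big)-\frac1{12}\log n\\
&+\Big(\frac{\nu^2}{2}-\frac18\Big)\log(1-\tau^{-1})+\zeta'(-1)+O(1/n).
\end{aligned}
\end{equation}
For each $\rho\in(0,1)$, the error is uniform for $\tau\ge1/\rho$ and for $\nu$ in compact subsets of $\mathbb C$.
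\end{thm}

\begin{rem}
In \cite{CXZ}, uniformity is stated for $\tau$ in compact subsets of $(0,1)$ and of $(1,\infty)$. The proof below also covers $\tau\to0$ and $\tau\to\infty$. Beyond basic complex analysis, it uses only the classical formulas listed in the Appendix.
\end{rem}

Section \ref{sec:rec} contains the recurrences, the a priori bound and an iteration lemma. Sections \ref{sec:case1} and \ref{sec:case2} give the leading behavior of the ratios in the two phases. In Sections \ref{sec:proof1} and \ref{sec:proof2} we integrate $\frac{d}{dt}\log D_{n,\nu}$ from $t=0$ and from $t=\infty$, respectively, and obtain the two theorems.

\section{Recurrence relations for ratios of the determinants}\label{sec:rec}

Set $D_{0,\nu}=1$ and $D_{-1,\nu}=0$. Taking the powers of $t/2$ out of the rows and columns in \eqref{eq:D} leaves a matrix that tends to $(1/\Gamma(i-j+1-\nu))$ as $t\to0$. Since $\Gamma(i+1-\nu)/\Gamma(i-j+1-\nu)$ is a monic polynomial of degree $j$ in $i$, Vandermonde's formula gives, for $\nu\ne1,2,\dots$,
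\begin{equation}\label{eq:small}
D_{n,\nu}(t)\sim\Big(\frac t2\Big)^{-n\nu}\prod_{j=0}^{n-1}\frac{j!}{\Gamma(j+1-\nu)}
=\Big(\frac t2\Big)^{-n\nu}\frac{G(n+1)G(1-\nu)}{G(n+1-\nu)},\qquad t\to0 .
\end{equation}
For integer $\nu$, transposition and $I_{-k}=I_k$ give $D_{n,\nu}=D_{n,-\nu}$. Hence no $D_{n,\nu}$ with $n\ge0$ vanishes identically, and for $n\ge0$ we may define
\begin{equation}\label{eq:def}
\begin{aligned}
p_n&=\frac{D_{n+1,\nu-1}D_{n,\nu}}{D_{n+1,\nu}D_{n,\nu-1}},&\qquad
w_n&=\frac{d}{dt}\log\frac{D_{n,\nu-1}}{D_{n,\nu}},\\
u_n&=\frac{D_{n,\nu-1}D_{n,\nu+1}}{D_{n,\nu}^2},&
v_n&=\frac{D_{n-1,\nu}D_{n+1,\nu}}{D_{n,\nu}^2}.
\end{aligned}
\end{equation}
Note that $u_0=1$ and $v_0=w_0=0$. For each $\nu$ these functions are meromorphic in $\Re t>0$, and identities between them are meant in that sense. We display the dependence on $\nu$ only when $\nu$ is varied. For instance, \eqref{eq:def} gives at once
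\begin{equation}\label{eq:shift}
p_n(\nu+1)=p_n(\nu)\,\frac{u_n(\nu)}{u_{n+1}(\nu)} .
\end{equation}
Throughout the paper, $\alpha=\frac12-\nu$.

\subsection{Recurrences and a differential identity}

\begin{pro}\label{pro:id}
For $n\ge0$, with $n\ge1$ wherever $p_{n-1}$ occurs,
\begin{gather}
u_n+v_n=1,\qquad v_n\Big(p_n+\frac1{p_{n-1}}\Big)=\frac{2n}{t},\label{eq:v}\\
u_{n+1}=p_n^2u_n-\frac{2\nu}{t}\,p_n,\label{eq:u}\\
w_n=\frac nt-v_np_n=\frac{v_n}{p_{n-1}}-\frac nt=\frac nt\,\frac{1-p_np_{n-1}}{1+p_np_{n-1}},\label{eq:w}\\
w_{n+1}+w_n=\frac1{p_n}-p_n-\frac{2\alpha}{t},\label{eq:sum}\\
\frac{d}{dt}\log p_n=\frac1{p_n}-p_n-2w_n-\frac{2\alpha}{t},\label{eq:ode}\\
\frac{d}{dt}\log D_{n,\nu}=\frac t2\,v_nv_{n+1}+nu_np_n-\frac{n\nu}{t}.\label{eq:H}
\end{gather}
\end{pro}

\begin{proof}
The relation $u_n+v_n=1$ is the Desnanot-Jacobi identity \eqref{eq:DJ} for the matrix of $D_{n+1,\nu}$.

Fix $\epsilon=\pm1$, and regard $f_k=(t/2)^{k+\epsilon\nu}I_{-\nu-\epsilon k}(t)$, $k\in\mathbb Z$, as a function of $x=t^2/4$. The series in \eqref{eq:D} shows that $df_k/dx=f_{k-1}$. So the Wronskians with respect to $x$ are
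\[
W_{n,k}:=W(f_k,\dots,f_{k+n-1})=(t/2)^{n(k+\epsilon\nu)}D_{n,\nu+\epsilon k}.
\]
Apply Jacobi's identity \eqref{eq:Jac} first with $(g,h)=(f_0,f_n)$, $\mathbf f=(f_1,\dots,f_{n-1})$, and then with $(g,h)=(1,f_0)$, $\mathbf f=(f_1,\dots,f_n)$. This gives
\[
W(W_{n,0},W_{n,1})=W_{n-1,1}W_{n+1,0},\qquad W(W_{n,0},W_{n+1,0})=W_{n,1}W_{n+1,-1},
\]
for $n\ge1$ and $n\ge0$, respectively. Since $\frac d{dx}=\frac2t\frac d{dt}$, these read
\begin{align}
\frac d{dt}\log\frac{D_{n,\nu+\epsilon}}{D_{n,\nu}}+\frac nt&=\frac{D_{n-1,\nu+\epsilon}D_{n+1,\nu}}{D_{n,\nu+\epsilon}D_{n,\nu}},\label{eq:A}\\
\frac d{dt}\log\frac{D_{n+1,\nu}}{D_{n,\nu}}+\frac{\epsilon\nu}t&=\frac{D_{n,\nu+\epsilon}D_{n+1,\nu-\epsilon}}{D_{n,\nu}D_{n+1,\nu}}.\label{eq:B}
\end{align}
The first expression for $w_n$ in \eqref{eq:w} is \eqref{eq:A} with $\epsilon=1$ and $\nu$ replaced by $\nu-1$. The second is \eqref{eq:A} with $\epsilon=-1$. Equating them completes \eqref{eq:v}, and eliminating $v_n$ completes \eqref{eq:w}. The two cases of \eqref{eq:B} are
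\begin{equation}\label{eq:ratio}
\frac d{dt}\log\frac{D_{n+1,\nu}}{D_{n,\nu}}=u_np_n-\frac\nu t=\frac{u_{n+1}}{p_n}+\frac\nu t,
\end{equation}
which proves \eqref{eq:u}. By \eqref{eq:w} we have $w_{n+1}+w_n=(1-u_{n+1})/p_n-(1-u_n)p_n-1/t$, and \eqref{eq:u} turns this into \eqref{eq:sum}. By definition $\frac d{dt}\log p_n=w_{n+1}-w_n$, so \eqref{eq:ode} follows.

Finally, \eqref{eq:u} says that $u_{n+1}/p_n-u_np_n$ does not depend on $n$. Equating its values at $n$ and $n-1$, we get
\[
u_{n+1}-u_{n-1}=\Big(p_n+\frac1{p_{n-1}}\Big)(u_np_n-u_{n-1}p_{n-1}).
\]
By \eqref{eq:v}, this means $\frac t2v_n(v_{n+1}-v_{n-1})+n(u_np_n-u_{n-1}p_{n-1})=0$. Hence the right side of \eqref{eq:H} changes by $u_{n-1}p_{n-1}-\nu/t$ on passing from $n-1$ to $n$. So does the left side, by \eqref{eq:ratio}. Both sides vanish for $n=0$.
\end{proof}

\subsection{An a priori bound}

By \eqref{eq:w}, equation \eqref{eq:ode} involves only $p_n$ and $p_{n-1}$. It can therefore be used for an induction on $n$.

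\begin{pro}\label{pro:bound}
Let $\Re\nu<\frac12$. Then for all $n\ge0$ and $t>0$ we have $D_{n,\nu}(t)\ne0$ and
\begin{equation}\label{eq:bound}
0<|p_n(t)|<b_n(t):=\min\Big(1,\frac t{n+1}\Big).
\end{equation}
\end{pro}

\begin{proof}
We prove $|p_n|<b_n$ by induction on $n$. By \eqref{eq:small}, $p_n\sim t/(2(n+1-\nu))$ as $t\to0$. Since $2|n+1-\nu|>n+1$, the inequality holds for small $t$. Suppose that it first fails at $t=t_0$. This point is not a pole, because $p_n$ is bounded to its left. Thus $|p_n(t_0)|=b:=b_n(t_0)$, and $\frac d{dt}\log|p_n|$ at $t_0$ is at least the left derivative of $\log b_n$. That left derivative is $1/t_0$ if $t_0\le n+1$, and $0$ otherwise.

We claim that
\begin{equation}\label{eq:Rew}
2\Re w_n(t_0)\ge\max\Big(0,\frac n{t_0}-b\Big).
\end{equation}
This is clear for $n=0$. For $n\ge1$ put $y=p_n(t_0)p_{n-1}(t_0)$. The induction hypothesis gives $|y|<1$ and $|y|\le bt_0/n$, and the claim follows from
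\[
2\Re w_n(t_0)=\frac{2n}{t_0}\,\frac{1-|y|^2}{|1+y|^2}\ge\frac n{t_0}(1-|y|).
\]

At $t_0$ we have $\Re(1/p_n-p_n)=(1/b-b)\cos(\arg p_n)\le1/b-b$. As $\Re\alpha>0$, \eqref{eq:ode} and \eqref{eq:Rew} give
\[
\frac d{dt}\log|p_n|\,\Big|_{t=t_0}<\frac1b-b-\max\Big(0,\frac n{t_0}-b\Big).
\]
If $t_0\le n+1$, then $1/b=(n+1)/t_0$ and the right side is at most $1/t_0$. If $t_0>n+1$, then $b=1$ and the right side is $0$. Either case is a contradiction, so $|p_n|<b_n$ for all $n$ and $t$.

In particular $1+p_np_{n-1}\ne0$, so by \eqref{eq:v} no $v_n$ or $u_n$ has a pole on $(0,\infty)$. By \eqref{eq:H}, $D_{n,\nu}$ has no zero there. The same holds with $\nu-1$ in place of $\nu$, so $p_n\ne0$.
\end{proof}

\subsection{An iteration lemma}

We treat $n$ and $t$ as independent variables, put $N=\max(n,t)$, and consider two regimes:
\[
\text{(I)}\quad 0<t\le\rho n,\qquad\qquad\text{(II)}\quad 0\le n\le\rho t .
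\]
An estimate is said to hold \emph{in a regime} if, for every $\rho\in(0,1)$, it holds uniformly in the corresponding region once $N$ is large enough. The implied constant and the threshold for $N$ may depend on $\rho$, and on a compact set to which $\nu$ is confined. Because $\rho$ is arbitrary, such an estimate may also be used at the indices $n\pm1$.

\begin{lem}\label{lem:it}
Let $s\ge0$, and let $e_n=e_n(t)\ge0$ with $e_{-1}=0$. Suppose that, in one of the two regimes,
\[
e_n=O(N)\qquad\text{and}\qquad e_n\le\rho\max(e_{n-1},e_n,e_{n+1})+O(N^{-s}).
\]
Then $e_n=O(N^{-s})$ in that regime.
\end{lem}

\begin{proof}
Fix $\rho<\rho'<1$, and let $(n,t)$ lie in the region for $\rho$. Put $m=\lfloor\delta N\rfloor$ with $\delta=\delta(\rho,\rho')>0$ small. Then all $(k,t)$ with $k\ge0$ and $|k-n|\le m$ lie in the region for $\rho'$, and $N/2\le\max(k,t)\le2N$. Let $E_j=\max\{e_k:k\ge0,\ |k-n|\le j\}$. The hypotheses give a constant $M$ such that $E_m\le MN$ and $E_j\le\rho'E_{j+1}+MN^{-s}$ for $j<m$. Hence
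\[
e_n=E_0\le MN(\rho')^{m}+\frac{MN^{-s}}{1-\rho'}=O(N^{-s}).\qedhere
\]
\end{proof}

\section{Asymptotics of the ratios: case $0<\tau<1$}\label{sec:case1}

All estimates in this section are in regime (I). Put
\begin{equation}\label{eq:rz}
r_n=\sqrt{n^2-t^2},\qquad z_n=\frac t{n+r_n}=\frac{n-r_n}{t}.
\end{equation}
Then $r_n$ is comparable to $n$, and $r_{n+1}-r_n=O(1)$.

\begin{pro}\label{pro:case1}
In regime {\rm(I)}, locally uniformly for $\nu\in\mathbb C\setminus\{1,2,3,\dots\}$,
\begin{equation}\label{eq:case1}
p_n=z_n\big(1+O(n^{-1})\big),\qquad u_n=-\frac\nu{r_n}+O(n^{-2}).
\end{equation}
\end{pro}

\begin{proof}
In the first three steps we assume that
\begin{equation}\label{eq:hyp}
|p_n|\le\frac t{n+1}\qquad\text{in regime (I)}
\end{equation}
and deduce \eqref{eq:case1}. The last step verifies \eqref{eq:hyp}.

\emph{Step 1: $u_n=O(1/n)$.} By \eqref{eq:v} and \eqref{eq:hyp},
\[
1-u_n=\frac{2n}{t}\,\frac{p_{n-1}}{1+p_np_{n-1}}=O(1).
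\]
By \eqref{eq:u}, $|u_n|\le\rho|u_{n-1}|+2|\nu|/n$. Lemma \ref{lem:it} gives $u_n=O(1/n)$.

\emph{Step 2: the formula for $p_n$.} By Step 1 and \eqref{eq:v}, $t/p_n+tp_{n+1}=2n+O(1)$. By \eqref{eq:rz}, the sequence $z_n$ satisfies the same relation. So $e_n=|t/p_n-t/z_n|$ obeys
\[
e_n\le t|p_{n+1}-z_{n+1}|+O(1)=|p_{n+1}|z_{n+1}e_{n+1}+O(1)\le\rho e_{n+1}+O(1).
\]
The first inequality also shows that $e_n=O(n)$. Lemma \ref{lem:it} gives $e_n=O(1)$. Since $t/z_n\ge n$, this is the first formula in \eqref{eq:case1}.

\emph{Step 3: the formula for $u_n$.} Rewrite \eqref{eq:u} as
\[
u_{n+1}+\frac\nu{r_n}=p_n^2\Big(u_n+\frac\nu{r_n}\Big)+\frac\nu{r_n}\Big(1-p_n^2-\frac{2r_np_n}{t}\Big).
\]
The last bracket vanishes when $p_n$ is replaced by $z_n$, so it is $O(1/n)$ by Step 2. Also $1/r_{n+1}-1/r_n=O(n^{-2})$. Thus $e_n=|u_n+\nu/r_n|$ is bounded and satisfies $e_n\le\rho e_{n-1}+O(n^{-2})$. Lemma \ref{lem:it} gives the second formula in \eqref{eq:case1}.

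\emph{Step 4: shifting $\nu$.} For $\Re\nu<\frac12$, \eqref{eq:hyp} holds by Proposition \ref{pro:bound}. Suppose that it holds for some $\nu\ne0$. Then $u_n/u_{n+1}=1+O(1/n)$ by \eqref{eq:case1}, and \eqref{eq:shift} gives
\[
p_n(\nu+1)=\frac{t}{n+r_n}\big(1+O(1/n)\big).
\]
As $r_n$ is comparable to $n$, \eqref{eq:hyp} holds for $\nu+1$. This step is uniform on compact sets that avoid $0$. Now let $K\subset\mathbb C\setminus\{1,2,\dots\}$ be compact. For some integer $j\ge1$ the set $K-j$ lies in $\Re\nu<\frac12$, and none of $K-j,\dots,K-1$ contains $0$. After $j$ shifts we obtain \eqref{eq:hyp} on $K$.
\end{proof}

\section{Asymptotics of the ratios: case $\tau>1$}\label{sec:case2}

All estimates in this section are in regime (II). Write $p_n=e^{-\phi_n}$, and set $\phi_{-1}=0$. For any choice of the logarithms, \eqref{eq:w} and \eqref{eq:sum} become
\begin{gather}
w_n=\frac nt\tanh\frac{\phi_n+\phi_{n-1}}2,\label{eq:wphi}\\
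\sinh\phi_n=\frac{n+1}{2t}\tanh\frac{\phi_{n+1}+\phi_n}2+\frac n{2t}\tanh\frac{\phi_n+\phi_{n-1}}2+\frac\alpha t .\label{eq:dP}
\end{gather}

\begin{pro}\label{pro:case2}
In regime {\rm(II)}, locally uniformly for $\nu\in\mathbb C$ and with the principal logarithm,
\begin{equation}\label{eq:case2}
\phi_n=\frac\alpha{t-n}+O(t^{-2}).
\end{equation}
\end{pro}

\begin{proof}
The first three steps show that
\begin{equation}\label{eq:rough}
p_n=1+O(1/t).
\end{equation}

\emph{Step 1: $\nu=0$.} Here $p_n$ is real, and it is positive for small $t$. By Proposition \ref{pro:bound}, $0<p_n<1$ for all $t>0$, so we may take $\phi_n>0$. We use $\tanh x\le\min(1,x)$ and $x\le\sinh x$ for $x\ge0$. Then \eqref{eq:dP} gives first $\phi_n\le(n+1)/t=O(1)$, and next
\[
\phi_n\le\frac nt\max(\phi_{n-1},\phi_n,\phi_{n+1})+O(1/t).
\]
Lemma \ref{lem:it} gives $\phi_n=O(1/t)$.

\emph{Step 2: $\Re\nu<\frac12$.} Fix $n$ and $t$. By Proposition \ref{pro:bound}, $p_n$ is an analytic function of $\nu$ in this half-plane, and $0<|p_n|<1$. So the positive number $\phi_n(0)$ of Step 1 extends to an analytic branch $\phi_n(\nu)=-\log p_n(\nu)$ with positive real part. The map $\nu\mapsto\nu/(1-\nu)$ takes the half-plane conformally onto the unit disc, so the Schwarz lemma gives
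\[
\Big|\frac{\phi_n(\nu)-\phi_n(0)}{\phi_n(\nu)+\phi_n(0)}\Big|\le\Big|\frac{\nu}{1-\nu}\Big|,
\qquad\text{whence}\qquad
|\phi_n(\nu)|\le\frac{|1-\nu|+|\nu|}{|1-\nu|-|\nu|}\,\phi_n(0).
\]
Together with Step 1, this proves \eqref{eq:rough} for $\Re\nu<\frac12$.

\emph{Step 3: shifting $\nu$.} If \eqref{eq:rough} holds for $\nu$, then \eqref{eq:v} gives
\begin{equation}\label{eq:vlarge}
v_n=\frac nt\big(1+O(1/t)\big).
\end{equation}
So $u_n=1-n/t+O(1/t)$ is bounded away from $0$, and $u_n/u_{n+1}=1+O(1/t)$. By \eqref{eq:shift}, \eqref{eq:rough} holds for $\nu+1$. Hence \eqref{eq:rough} and \eqref{eq:vlarge} hold for all $\nu\in\mathbb C$, locally uniformly.

\emph{Step 4: linearization.} Now take principal logarithms, so that $\phi_n=O(1/t)$. Then \eqref{eq:dP} reduces to
\[
\phi_n=\frac n{4t}(\phi_{n-1}+2\phi_n+\phi_{n+1})+\frac\alpha t+O(t^{-2}).
\]
The sequence $\alpha/(t-n)$ satisfies the same relation. Lemma \ref{lem:it}, applied to $e_n=|\phi_n-\alpha/(t-n)|$ for $n\ge0$, gives \eqref{eq:case2}.
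\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:proof1}

We work in regime (I). Substituting $v_k=1-u_k$ and \eqref{eq:u} into \eqref{eq:H}, we find
\begin{equation}\label{eq:H1}
\frac d{dt}\log D_{n,\nu}=\frac t2-\frac{n\nu}t+\nu p_n
+u_np_n\Big[n-\nu-\frac t2\Big(p_n+\frac1{p_n}\Big)\Big]+\frac t2(u_np_n)^2 .
\end{equation}
Write $r=r_n$, $z=z_n$ and $p_n=z(1+c)$. By Proposition \ref{pro:case1}, $c=O(1/n)$ and $u_np_n=-\nu z/r+O(n^{-2})$. By \eqref{eq:rz}, the square bracket equals
\[
n-\nu-\frac{(n-r)(1+c)}2-\frac{n+r}{2(1+c)}=rc-\nu+O(1/n).
\]
The terms containing $c$ therefore cancel in \eqref{eq:H1}. Using \eqref{eq:rz} again, we obtain
\begin{align*}
\frac d{dt}\log D_{n,\nu}
&=\frac t2-\nu\Big(\frac nt-z\Big)+\nu^2\,\frac{z(2r+tz)}{2r^2}+O(n^{-2})\\
&=\frac t2-\frac{\nu r}{t}+\frac{\nu^2t}{2r^2}+O(n^{-2})\;=\;F'(t)+O(n^{-2}),
\end{align*}
where
\[
F(t)=\frac{t^2}4-\nu(r+n\log z)-\frac{\nu^2}2\log r .
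\]
For large $n$ this holds on the whole interval $0<t\le\rho n$. In particular, $D_{n,\nu}$ has no zero there.

By \eqref{eq:small}, the limit of $\log D_{n,\nu}(t)-F(t)$ as $t\to0$ is
\[
\log\frac{G(n+1)G(1-\nu)}{G(n+1-\nu)}-\nu(n\log n-n)+\frac{\nu^2}2\log n .
\]
Barnes' formula \eqref{eq:Barnes} gives
\[
\log\frac{G(n+1)}{G(n+1-\nu)}=\nu(n\log n-n)+\frac\nu2\log2\pi-\frac{\nu^2}2\log n+O(1/n).
\]
Integrating from $0$ to $n\tau$, we conclude that
\[
\log D_{n,\nu}(n\tau)=F(n\tau)+\frac\nu2\log2\pi+\log G(1-\nu)+O(1/n).
\]
At $t=n\tau$ we have $r=n\sqrt{1-\tau^2}$ and $1/z=(1+\sqrt{1-\tau^2})/\tau$, so this is \eqref{eq:thm1}. The identity $D_{n,\nu}=D_{n,-\nu}$ for integer $\nu$ was noted after \eqref{eq:small}. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:proof2}

We work in regime (II). By \eqref{eq:w}, $v_np_n=n/t-w_n$ and $v_{n+1}/p_n=(n+1)/t+w_{n+1}$. Substituting these into \eqref{eq:H}, and then using \eqref{eq:sum}, we find
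\begin{align*}
\frac d{dt}\log D_{n,\nu}
&=np_n+\frac n2\Big(w_n+w_{n+1}+\frac{2\alpha}t\Big)-\frac{n^2}{2t}-\frac{w_n}2(1+tw_{n+1})\\
&=n\cosh\phi_n-\frac{n^2}{2t}-\frac{w_n}2(1+tw_{n+1}).
\end{align*}
By Proposition \ref{pro:case2} and \eqref{eq:wphi}, both $w_n$ and $w_{n+1}$ equal $\frac{n\alpha}{t(t-n)}+O(t^{-2})$. Since $\alpha^2-\alpha=\nu^2-\frac14$, it follows that
\begin{align}
\frac d{dt}\log D_{n,\nu}
&=n+\frac{n\alpha^2}{2(t-n)^2}-\frac{n^2}{2t}-\frac{n\alpha}{2t(t-n)}\Big(1+\frac{n\alpha}{t-n}\Big)+O(t^{-2})\notag\\
&=\frac d{dt}\Big[nt-\frac{n^2}2\log t+\Big(\frac{\nu^2}2-\frac18\Big)\log\Big(1-\frac nt\Big)\Big]+O(t^{-2}).\label{eq:H2}
\end{align}
For large $n$ this holds for all $t\ge n/\rho$. In particular, $D_{n,\nu}$ has no zero there.

To find the constant of integration, fix $n$ and let $t\to\infty$. Then $v_k\sim k/t$ by \eqref{eq:vlarge}, and $D_{1,\nu}=I_{-\nu}(t)\sim e^t/\sqrt{2\pi t}$ by \eqref{eq:Ilarge}. The definition of $v_k$ gives
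\[
D_{n,\nu}=D_{1,\nu}^{\,n}\prod_{k=1}^{n-1}v_k^{\,n-k}\sim(2\pi)^{-n/2}\,G(n+1)\,e^{nt}\,t^{-n^2/2}.
\]
Integrating \eqref{eq:H2} from $t$ to $\infty$ therefore yields
\[
\log D_{n,\nu}(t)=nt-\frac{n^2}2\log t+\Big(\frac{\nu^2}2-\frac18\Big)\log\Big(1-\frac nt\Big)+\log\frac{G(n+1)}{(2\pi)^{n/2}}+O(1/t),
\]
uniformly for large $n$ and $t\ge n/\rho$. Setting $t=n\tau$ and inserting \eqref{eq:Barnes} gives \eqref{eq:thm2}. \qed

\appendix
\section{Classical formulas}

\subsection{Determinant identities}

Let $A$ be a square matrix of size $m\ge2$. Write $A^{R}_{S}$ for $A$ with the rows in $R$ and the columns in $S$ deleted, and let an empty determinant equal $1$. The Desnanot-Jacobi identity is
\begin{equation}\label{eq:DJ}
\det A\,\det A^{1,m}_{1,m}=\det A^1_1\,\det A^m_m-\det A^1_m\,\det A^m_1 .
\end{equation}
Let $W(g_0,\dots,g_{m-1})=\det(g_j^{(i)})_{i,j=0}^{m-1}$ denote the Wronskian. For functions $g,h$ and a possibly empty list of functions $\mathbf f$, Jacobi's identity is
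\begin{equation}\label{eq:Jac}
W\big(W(g,\mathbf f),W(h,\mathbf f)\big)=W(\mathbf f)\,W(g,h,\mathbf f).
\end{equation}
Up to a permutation of rows and columns, it is \eqref{eq:DJ} for the last two rows and the first two columns of the Wronskian matrix of $(g,h,\mathbf f)$.

\subsection{Bessel and Barnes functions}

For fixed $\mu\in\mathbb C$ we have \cite[\S10.40]{Olver}
\begin{equation}\label{eq:Ilarge}
I_\mu(t)\sim\frac{e^t}{\sqrt{2\pi t}},\qquad t\to+\infty .
\end{equation}
The Barnes function satisfies $G(1)=1$ and $G(z+1)=\Gamma(z)G(z)$. As $z\to\infty$ in $\Re z>0$, the expansion in \cite[\S5.17]{Olver} and Stirling's series give
\begin{equation}\label{eq:Barnes}
\log G(z+1)=\frac{z^2}2\log z-\frac{3z^2}4+\frac z2\log2\pi-\frac1{12}\log z+\zeta'(-1)+O(1/z).
\end{equation}

\end{document}
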